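\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Periodic Solutions of Coupled Map Lattices
and Their Loss of Stability at High Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The travelling waves of a mean-field Coupled Map Lattice are obtained exactly,
for an arbitrary $C^{2}$ map and an explicit range of couplings, together with
a polynomial that gives all their Floquet multipliers. For the logistic map the
limit of large period is then studied at every coupling $0<c<1$. The whole
Feigenbaum cascade of waves exists, but only finitely many of its members can be
stable, and their number is of order $\log(1/c)$ as $c\to0$. Of the roughly
$2^{p}/(2p)$ superstable orbits of period $p$, at most $(2p/c)^{C\log p}$ give a
stable wave, and almost every window of high period contains no stable wave.
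\end{abstract}

\section{Introduction}

Identical units that interact through a common field often settle into a regime
in which all of them repeat the same motion, one after another. Coupled Map
Lattices (CML) with mean-field coupling, introduced by Kaneko \cite{Kaneko}, are
the simplest models of this behaviour. Two questions arise about such a regime:
whether it is an exact solution, and whether it is stable.

We consider the lattice
\begin{equation}
X_{i}(n+1)=(1-c)f(X_{i}(n))+\frac{c}{p}\sum_{j=1}^{p}f(X_{j}(n)),
\qquad i=1,\dots,p, \label{cml}
\end{equation}
with $p\geq2$ and indices taken modulo $p$. A \emph{travelling wave} is a
solution $X_{i}(n)=y_{i+n}$ in which the sequence $y$ has minimal period $p$. It
is \emph{stable} if its Floquet multipliers lie in the open unit disc and
\emph{weakly stable} if they lie in the closed unit disc. If some multiplier lies
outside the closed disc, it is \emph{unstable}.

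For weak coupling $c=\varepsilon\alpha$, Sotelo Herrera and San Mart\'{\i}n
\cite[Theorem 3]{SS} associated a wave $y_{i}=x_{i}^{*}+\varepsilon A_{i}$ with
every $p$-periodic orbit $x^{*}$ of $f$ whose multiplier is not $1$; see
\cite{SS2,SSP} for related results. Their solution holds to first order in
$\varepsilon$, and its stability is not examined. They point to the limit
$p\to\infty$ as an application.

For the logistic map, the waves can be reduced exactly to periodic orbits of a
single map with a shifted parameter \cite{SK,SK2,ShK,PC}. Shimada and Kikuchi,
who call them maximally symmetric cluster attractors, found them to be stable in
several windows of low period. They argued that all the multipliers are close to
that of the single map, and hence very small at superstable parameters
\cite{SK2}. We know of no rigorous result on the stability of these waves when
the coupling is fixed and the period grows.

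The goal of this paper is to go from the first-order solution to that limit.
Theorem 1 gives the exact wave with an explicit range of validity, and Theorem 2
gives its multipliers. Both hold for general $f$ and use standard tools. The main
results are Theorems 3 and 4, on the logistic map. They show that any fixed
coupling, however weak, destabilizes all but finitely many waves of the
Feigenbaum cascade and the waves of almost all windows of high period.

\section{Theoretical results}

Let $c\neq1$ and $\gamma=c/(1-c)$. A bar denotes the average over one period, and
$\|\cdot\|$ is the maximum norm. Substituting $X_{i}(n)=y_{i+n}$ in (\ref{cml})
and averaging gives $\overline{f(y)}=\bar{y}$. Hence
\begin{equation}
y_{i+1}=(1-c)f(y_{i})+c\bar{y},\qquad\text{that is,}\qquad
y_{i+1}=f(y_{i})-\gamma(y_{i+1}-\bar{y}). \label{wave}
\end{equation}
Conversely, (\ref{wave}) implies $\overline{f(y)}=\bar{y}$, so it characterizes
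the waves.

Let $x^{*}$ be an orbit of $f$ of minimal period $p$ and multiplier $\mu\neq1$.
For a $p$-periodic sequence $v$, the recurrence
$u_{i+1}=f'(x_{i}^{*})u_{i}+v_{i+1}$ has exactly one $p$-periodic solution. As in
\cite{SS}, it is found by iterating $p$ times:
\[
u_{i}=(Wv)_{i}=\frac{1}{1-\mu}\sum_{n=1}^{p}v_{i+n}
\prod_{k=n}^{p-1}f'(x_{i+k}^{*}).
\]
Put
\[
\Gamma=\|W\|=\frac{1}{|1-\mu|}\max_{i}\sum_{n=1}^{p}
\prod_{k=n}^{p-1}|f'(x_{i+k}^{*})|,\qquad
D=\max_{i}|x_{i}^{*}-\bar{x}^{*}|.
\]
The sequence $y=x^{*}+u$ satisfies (\ref{wave}) if and only if $u=\Phi(u)$, where
$\Phi(u)=Wv$ with
\[
v_{i+1}=f(x_{i}^{*}+u_{i})-f(x_{i}^{*})-f'(x_{i}^{*})u_{i}
-\gamma\,(x_{i+1}^{*}+u_{i+1}-\bar{x}^{*}-\bar{u}).
\]

\paragraph*{Theorem 1.}
Let $\eta=2|\gamma|\Gamma D$, and let $f$ be $C^{2}$ with $|f''|\leq M$ within
distance $\eta$ of the orbit $x^{*}$. Assume that
\[
\theta=2|\gamma|\Gamma(1+M\Gamma D)\leq\tfrac12 .
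\]
Then (\ref{cml}) has exactly one travelling wave $y=x^{*}+u$ with
$\|u\|\leq\eta$. The recurrence $u^{(0)}=0$, $u^{(k+1)}=\Phi(u^{(k)})$ satisfies
$\|u-u^{(k)}\|\leq\theta^{k}\eta$ for every $k$.

\paragraph*{Proof.}
On the ball $\|u\|\leq\eta$ the map $\Phi$ has Lipschitz constant at most
$\Gamma(M\eta+2|\gamma|)=\theta$, and $\|\Phi(0)\|\leq\eta/2$. So $\Phi$ is a
contraction of the ball into itself, which gives the fixed point and the error
bound.

Suppose that $y$ had a period $q<p$. Then $e_{i}=x_{i+q}^{*}-x_{i}^{*}$ would
satisfy $\|e\|\leq2\eta$ and $|e_{i+1}-f'(x_{i}^{*})e_{i}|\leq Me_{i}^{2}/2$.
Hence $\|e\|\leq\Gamma M\eta\|e\|\leq\|e\|/2$ and $e=0$, which contradicts the
minimality of $p$. \hfill$\square$

\bigskip

The first iterate is $u_{i}^{(1)}=\varepsilon A_{i}/(1-c)$, with the
coefficients $A_{i}$ of \cite{SS}. The $k$-th iterate has error $O(c^{k+1})$.

We turn to stability. \emph{From now on $0<c<1$.} For any wave define
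\[
d_{i}=(1-c)f'(y_{i}),\qquad\Lambda=d_{1}\cdots d_{p},\qquad
s_{k}=\frac1p\sum_{i=1}^{p}d_{i}d_{i+1}\cdots d_{i+k-1}.
\]

\paragraph*{Theorem 2.}
The Floquet multipliers of the wave are the $p$-th powers of the roots of
\[
\chi(\zeta)=\zeta^{p}-\gamma\sum_{k=1}^{p-1}s_{k}\zeta^{p-k}-(1+\gamma)\Lambda .
\]
The wave is stable if $(1+\gamma)|\Lambda|+\gamma\sum_{k=1}^{p-1}|s_{k}|<1$. If it
is weakly stable, then
\begin{equation}
|\Lambda|\leq1-c\qquad\text{and}\qquad|s_{p-1}|\leq\gamma^{-1}+|s_{1}|.
\label{nec0}
\end{equation}

\paragraph*{Proof.}
\begin{enumerate}
\item[i)] Write $X_{i}(n)=y_{i+n}+\xi_{i+n}(n)$. The linearization of (\ref{cml})
is $\xi(n+1)=(I+\gamma P)S\,\xi(n)$, where $(S\xi)_{j+1}=d_{j}\xi_{j}$ and
$P=\frac1p\mathbf{1}\mathbf{1}^{T}$. The monodromy matrix is therefore
$((I+\gamma P)S)^{p}$. For small $w$,
\[
\det(I-wS)=1-\Lambda w^{p},\qquad
(I-wS)^{-1}=\frac{1}{1-\Lambda w^{p}}\sum_{k=0}^{p-1}w^{k}S^{k}.
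\]
Since $\frac1p\mathbf{1}^{T}S^{k}\mathbf{1}=s_{k}$, the determinant formula for a
rank-one perturbation gives
\[
Q(w):=\det\bigl(I-w(I+\gamma P)S\bigr)
=1-\Lambda w^{p}-\gamma\sum_{k=1}^{p}s_{k}w^{k}.
\]
As $s_{p}=\Lambda$, we get $\zeta^{p}Q(1/\zeta)=\chi(\zeta)$. The sufficient
condition follows from the triangle inequality.

\item[ii)] If the roots of the real polynomial $\chi$ lie in the closed unit
disc, then $B=\chi/Q$ is a finite Blaschke product, possibly constant. Thus
$|B(0)|\leq1$ and $|B'(0)|\leq1$. Since $B(0)=-(1+\gamma)\Lambda$ and
$B'(0)=-\gamma s_{p-1}+\gamma s_{1}B(0)$, this proves (\ref{nec0}).
\hfill$\square$
\end{enumerate}

Step ii) is the beginning of the Schur--Cohn test. Characteristic equations of
this kind for stationary states of the infinite lattice go back to Just
\cite{Just}. If the lattice has $N$ sites, split into $p$ equal clusters that
follow the wave, the remaining $N-p$ multipliers equal $\Lambda$ \cite{SK2}. By
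(\ref{nec0}), all our stability statements hold unchanged in that case.

Now take $f=f_{a}$, where $f_{a}(x)=x^{2}+a$. This covers the logistic map,
because affine changes of variable preserve the form of (\ref{cml}). With
$z_{i}=(1-c)y_{i}$, equation (\ref{wave}) becomes
\begin{equation}
z_{i+1}=z_{i}^{2}+b,\qquad b=(1-c)^{2}a+c\bar{z},\qquad d_{i}=2z_{i}.
\label{red}
\end{equation}
This is the reduction of \cite{SK,ShK,PC}. For a given $c$, each real $p$-cycle
of each $f_{b}$ gives a wave for exactly one value of $a$, and all waves arise in
this way. The number $\Lambda$ is the multiplier of the cycle. By (\ref{nec0}), a
weakly stable wave comes from an attracting cycle. Then $|z_{i}|\leq2$, so
$|s_{1}|\leq4$ and
\begin{equation}
|\Lambda|\leq1-c,\qquad
|s_{p-1}|=\frac1p\Bigl|\sum_{j}\prod_{i\neq j}d_{i}\Bigr|\leq\frac4c .
\label{nec}
\end{equation}

A \emph{window} of period $p$ is a maximal interval of parameters $b$ on which
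$f_{b}$ has an attracting cycle of minimal period $p$. We use the following
classical facts \cite{CG,DH,MT,MS}.
\begin{enumerate}
\item[(F1)] $f_{b}$ has at most one attracting cycle in $\mathbb{C}$, and such a
cycle attracts $0$. The windows are disjoint and lie in $[-2,1/4]$.
\item[(F2)] Each window is the set of real points of a complex domain of
parameters that $\Lambda$ maps conformally onto the unit disc. The point where
$\Lambda=0$ is the \emph{centre}, or superstable parameter, of the window.
\item[(F3)] A centre of period $p$ is determined by the signs of $f_{b}^{j}(0)$,
$0<j<p$. There are $(1+o(1))\,2^{p}/(2p)$ windows of period $p$.
\item[(F4)] Let $b_{F}=-1.4011\ldots$ be the Feigenbaum parameter. The windows in
$(b_{F},1/4)$ form the Feigenbaum cascade, with one window for each period
$2^{N}$. For each $b'>b_{F}$, the real cycles of the maps $f_{b}$, $b\geq b'$,
have bounded periods.
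\end{enumerate}

To apply (\ref{nec}) along the cascade we must exclude cancellations in
$s_{p-1}$. This requires bounds for the doubling operator at every level and for
every $b>b_{F}$. Invariant classes of functions of $x^{2}$ were used in
\cite{CE,Lanford} to construct the Feigenbaum fixed point. We borrow that idea,
with a class for which all the estimates can be checked by hand.

Let $\mathcal{C}$ be the set of real polynomials $\varphi$ with $\varphi(0)=1$
such that, on $[0,1]$,
\[
\varphi'<0,\qquad0\leq\nu:=-\varphi''/\varphi'\leq\tfrac12,\qquad
-\nu'-\tfrac12\nu^{2}\leq0 .
\]
The last expression is the Schwarzian derivative of $\varphi$. Put
$\lambda=-\varphi(1)$. When $\lambda>0$, define
\[
\tilde{\varphi}(t)=-\lambda^{-1}\varphi\bigl(\varphi(\lambda^{2}t)^{2}\bigr),
\qquad\tilde{\lambda}=-\tilde{\varphi}(1).
\]

\paragraph*{Lemma 1.}
Let $\varphi\in\mathcal{C}$ and $\lambda\leq0.42$.
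\begin{enumerate}
\item[i)] $|\varphi'|\leq1.81$ on $[0,1]$.
\item[ii)] If $\lambda>0$, then $\varphi\geq0.68$ on $[0,\lambda^{2}]$,
$\tilde{\varphi}\in\mathcal{C}$, and $\lambda\leq|\tilde{\varphi}'|\leq7\lambda$
on $[0,1]$.
\item[iii)] If $\lambda=0.42$, then $\tilde{\lambda}>0.42$.
\end{enumerate}

\paragraph*{Proof.}
\begin{enumerate}
\item[i)] The function $|\varphi'|$ is nonincreasing, its integral over $[0,1]$
is $1+\lambda$, and its logarithmic derivative is at least $-1/2$. Therefore
\[
0.77(1+\lambda)\leq\frac{1+\lambda}{2(e^{1/2}-1)}\leq|\varphi'|
\leq\frac{1+\lambda}{2(1-e^{-1/2})}\leq1.81 .
\]

\item[ii)] For $t\in[0,1]$ put $s=\lambda^{2}t$, $y=\varphi(s)$,
$A=|\varphi'(y^{2})|$ and $B=|\varphi'(s)|$. Then
$1\geq y\geq1-1.81\cdot0.1764\geq0.68$ and $A\geq0.77$. Since
$|\varphi'(0)|\geq1+\lambda$, we also have
$B\geq(1+\lambda)e^{-\lambda^{2}/2}\geq1$. Differentiation gives
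\[
\tilde{\varphi}'(t)=-2\lambda yAB,\qquad
\tilde{\nu}(t)=\lambda^{2}\Bigl[\frac{B}{y}-2yB\,\nu(y^{2})+\nu(s)\Bigr].
\]
The first formula gives the bounds on $\tilde{\varphi}'$. The second gives
$\tilde{\nu}\geq\lambda^{2}B(1/y-y)\geq0$.

Next, $\nu'\geq-\nu^{2}/2\geq-\nu/4$ and $s<y^{2}$. As $e^{1/4}<1.36\leq2yB$, it
follows that $\nu(s)\leq2yB\,\nu(y^{2})$. Hence
\[
\tilde{\nu}\leq\lambda^{2}B/y\leq0.1764\cdot1.81/0.68<1/2 .
\]
Finally, $\tilde{\varphi}(0)=1$, and $\tilde{\varphi}$ is a composition of maps
with nonpositive Schwarzian derivative.

\item[iii)] Write $\varphi(t)=1-1.42\,t-e(t)$. Then
\[
e(t)=\int_{0}^{1}J(t,s)\varphi''(s)\,ds,\qquad
J(t,s)=\min(t,s)\,(1-\max(t,s)),
\]
and $0\leq\varphi''\leq0.905$. Put $\tau=\lambda^{2}=0.1764$,
$y_{0}=1-1.42\tau=0.749512$, $y=\varphi(\tau)=y_{0}-e(\tau)$ and $Y=y^{2}$. We have
$0.4624\leq Y\leq0.5618$ and $1.42(y_{0}+y)\geq2$. Thus
\[
\varphi(Y)=1-1.42y_{0}^{2}+1.42(y_{0}+y)e(\tau)-e(Y)
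\geq0.2022-\bigl(e(Y)-2e(\tau)\bigr).
\]
The function $s\mapsto J(Y,s)-2J(\tau,s)$ is piecewise linear. The graph of its
positive part is a triangle over $[s_{0},1]$, where
$s_{0}=2\tau/(1-Y+2\tau)\geq0.396$, and its height is
$(Y-2\tau)(1-Y)\leq0.092$. Consequently
\[
e(Y)-2e(\tau)\leq0.905\cdot\tfrac12\cdot0.604\cdot0.092<0.0252 .
\]
So $\lambda\tilde{\lambda}=\varphi(Y)>0.177>\lambda^{2}$. \hfill$\square$
\end{enumerate}

We can now determine how much of the cascade survives the coupling.

\paragraph*{Theorem 3.}
Let $0<c<1$ and $p=2^{N}\geq2$.
\begin{enumerate}
\item[a)] If $p>(164/c)^{4}$, every wave (\ref{red}) of period $p$ with $b>b_{F}$
is unstable.
\item[b)] If $p\leq c^{-1/5}$, the wave at the centre of the window of period $p$
of the Feigenbaum cascade is stable.
\end{enumerate}

\paragraph*{Proof.}
\begin{enumerate}
\item[i)] \emph{Renormalization.} For $b<0$ put $\varphi_{0}(t)=1+bt$ and
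$r_{0}=b$. As long as $\lambda_{k}=-\varphi_{k}(1)$ is positive, put
$\varphi_{k+1}=\tilde{\varphi}_{k}$ and $r_{k+1}=-\lambda_{k}r_{k}$. By induction,
\[
f_{b}^{2^{k}}(r_{k}x)=r_{k}g_{k}(x),\qquad g_{k}(x)=\varphi_{k}(x^{2}).
\]
Let $E$ be the set of $b<0$ such that, for some $n\geq0$,
\begin{equation}
\lambda_{0},\dots,\lambda_{n-1}\in(0,0.42),\qquad\lambda_{n}\leq0 . \label{stop}
\end{equation}
In that case $\varphi_{0},\dots,\varphi_{n}\in\mathcal{C}$ by Lemma 1. We claim
that $(b_{F},0)\subset E$.

The set $E$ contains $(-1,0)$, and it is open. Indeed, if a perturbation turns
$\lambda_{n}=0$ into a small positive number, then
$\lambda_{n+1}\leq-1+7\lambda_{n}<0$. Let $(\beta,0)$ be the component of $E$ that
contains $(-1,0)$; clearly $\beta\geq-1.42$.

Suppose that there is a first $k$ with $\lambda_{k}(\beta)\notin(0,0.42)$. Since
$\beta\notin E$, we have $\lambda_{k}(\beta)\geq0.42$. For $b$ slightly larger than
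$\beta$, (\ref{stop}) holds with $n>k$, so both $\lambda_{k}(b)$ and
$\lambda_{k+1}(b)$ are less than $0.42$. In the limit, $\lambda_{k}(\beta)=0.42$ and
$\lambda_{k+1}(\beta)\leq0.42$, which contradicts Lemma 1 iii).

Hence $\lambda_{k}(\beta)\in(0,0.42)$ for all $k$. Each $g_{k}$ then has a fixed
point in $(0,1)$, and $r_{k}\to0$. So $f_{\beta}$ has infinitely many real periodic
points, and $\beta\leq b_{F}$ by (F4). This proves the claim.

\item[ii)] \emph{Position of the cycle.} Let $b$ belong to the window of period
$p$ of the cascade, let $n$ be as in (\ref{stop}), and put $w_{j}=f_{b}^{j}(0)$.
For $k\leq n$ the map $g_{k}$ sends $[-1,1]$ onto $[-\lambda_{k},1]$. Therefore
$w_{2^{k}l}\in r_{k}[-1,1]$ and $w_{2^{n}l}\in r_{n}[0,1]$ for all $l\geq0$. For
$k<n$ we have $|w_{2^{k+1}l}|\leq\lambda_{k}|r_{k}|$, so Lemma 1 ii) gives
\[
w_{2^{k}(2l+1)}\in r_{k}[0.68,1].
\]
These $n$ intervals and $r_{n}[0,1]$ are pairwise disjoint.

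As $g_{n}$ is a decreasing map of $[0,1]$ into itself, the orbit of $0$ under
$g_{n}$ converges to a cycle of length $m\in\{1,2\}$. By (F1), $p=2^{n}m$. The
attracting cycle of $f_{b}$ has $m$ points in $r_{n}[0,1]$ and $2^{j-1}m$ points
in $r_{n-j}[0.68,1]$, for $j=1,\dots,n$.

\item[iii)] \emph{Absence of cancellation.} Let $p\geq4$, so that $n\geq1$, and
suppose that $\Lambda\neq0$. Let $T\geq1$ be the mean of $1/x$ over the $m$-cycle
of $g_{n}$. The signs of the $r_{k}$ alternate, so
\[
\frac{r_{n}}{m}\sum_{i=1}^{p}\frac{1}{z_{i}}=T+\sum_{j=1}^{n}(-1)^{j}t_{j}R_{j},
\qquad R_{j}=2^{j-1}\Bigl|\frac{r_{n}}{r_{n-j}}\Bigr|,
\]
with $1\leq t_{j}\leq1/0.68$. Here $R_{1}\leq0.42$ and $R_{j+1}\leq0.84R_{j}$. Pair
each even index $j$ with $j+1$; an unpaired last term is positive. The sum over
$j$ is then at least
\[
-\frac{0.42}{0.68}-\Bigl(\frac{0.84}{0.68}-1\Bigr)
\frac{0.42\cdot0.84}{1-0.84^{2}}>-0.6177-0.2820>-0.9 .
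\]
Since $T-0.9\geq T/10$ and $s_{p-1}=\frac{\Lambda}{2p}\sum_{i}1/z_{i}$, we obtain
\begin{equation}
|s_{p-1}|\geq\frac{|\Lambda|\,T}{20\cdot2^{n}|r_{n}|}. \label{low}
\end{equation}

\item[iv)] \emph{Proof of a).} If $m=1$, with fixed point $x$, then
$|\Lambda|T=2|\varphi_{n}'(x^{2})|$. If $m=2$, with cycle $x_{1}<x_{2}$, then
\[
|\Lambda|T=2(x_{1}+x_{2})\,|\varphi_{n}'(x_{1}^{2})|\,|\varphi_{n}'(x_{2}^{2})| .
\]
In this case $(x_{1}+x_{2})|\varphi_{n}'(x_{1}^{2})|\geq1$, because $\varphi_{n}$ is
convex and $x_{2}-x_{1}=\varphi_{n}(x_{1}^{2})-\varphi_{n}(x_{2}^{2})$. In both
cases Lemma 1 ii) gives $|\Lambda|T\geq2\lambda_{n-1}$. Now use
$|r_{n-1}|\leq1.42\cdot0.42^{n-1}$, $n\geq N-1$ and $0.84^{4}<1/2$ in (\ref{low}):
\[
|s_{p-1}|\geq\frac{1}{10\cdot2^{n}|r_{n-1}|}\geq\frac{0.84^{\,2-N}}{28.4}
\geq\frac{p^{1/4}}{41}.
\]
By continuity, $|s_{p-1}|\geq p^{1/4}/41$ holds at the centre too. A weakly stable
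wave with $b>b_{F}$ comes from the attracting cycle of this window and satisfies
(\ref{nec}). Hence $p^{1/4}\leq164/c$.

\item[v)] \emph{Proof of b).} At the centre, $m=2$, $n=N-1$, and we may take
$z_{j}=w_{j}$. For $k<N$, the product of the $d_{j}$ over a dyadic block
$2^{k}l\leq j<2^{k}(l+1)$ equals $g_{k}'(x)$ for some $|x|\leq1$. By Lemma 1 i) its
modulus is less than $4$. A run of fewer than $p$ consecutive integers splits into
dyadic blocks, at most two of each length. Therefore $|s_{k}|\leq4^{2N}=p^{4}$ for
$k<p$. Since $\Lambda=0$ and $\gamma\leq1/(p^{5}-1)$, the sufficient condition of
Theorem 2 holds. \hfill$\square$
\end{enumerate}

Thus the number of members of the cascade that can be stable is finite for every
$c$, and it is of exact order $\log(1/c)$ as $c\to0$.

The hypothesis $b>b_{F}$ can be read from the lattice parameters. In (\ref{red})
we have $\bar{z}\geq b$, so $b\geq(1-c)a$. This also shows that the solution of
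\cite{SS} cannot hold uniformly in $p$. For $a=b_{F}$ the map $f_{a}$ has cycles of
all periods $2^{N}$ with negative multiplier, so that $1-\mu>1$. Yet, by (F4), for
fixed $c$ the lattice has no travelling wave at all once $p$ is large.

We now consider all the windows. For a cycle of $f_{b}$ let
\[
K=\max_{j}\prod_{i\neq j}|d_{i}|
\]
be the modulus of the largest term of the sum in (\ref{nec}). The next lemma shows
that $K$ is rarely small. Its proof pulls discs back along the critical orbit and
uses the absence of a second attracting cycle, an idea taken from Levin,
Przytycki and Shen \cite{LPS}. The letter $C$ denotes absolute constants.

\paragraph*{Lemma 2.}
Let $H\geq1$. At most $(2pH/c)^{C\log p}$ windows of period $p$ contain a
parameter with $|\Lambda|\leq1-c$ and $K\leq H$.

\paragraph*{Proof.}
Fix such a parameter $b$. Let $G\geq1$ be the largest modulus of a product of
fewer than $p$ consecutive $d_{i}$, the empty product included. We bound $G$ and
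deduce that the window is long.
\begin{enumerate}
\item[i)] \emph{Conformal radii.} Let $U_{j}\ni z_{j}$ be the components of the
complex immediate basin of the cycle, labelled so that $0\in U_{0}=U_{p}$. The
domains $U_{1},\dots,U_{p}$ are disjoint, simply connected and contained in
$\{|z|\leq2\}$. The map $f_{b}:U_{j}\to U_{j+1}$ is conformal for $0<j<p$. For $j=0$
it is a double cover branched at $0$.

For $0\leq j\leq p$, let $\rho_{j}$ and $\sigma_{j}$ be the conformal radii of
$U_{j}$ at $w_{j}=f_{b}^{j}(0)$ and at $z_{j}$. They are at most $2$. Choose Riemann
maps $\psi_{j}$ from the unit disc onto $U_{j}$ such that $\psi_{j}(0)=w_{j}$,
\[
f_{b}(\psi_{0}(\zeta))=\psi_{1}(\zeta^{2}),\qquad
\psi_{j+1}=f_{b}\circ\psi_{j}\quad(0<j<p).
\]
Then $\rho_{1}=\rho_{0}^{2}$, and $\sigma_{j+1}=|d_{j}|\sigma_{j}$ for $0<j<p$. If
$z_{0}=\psi_{0}(\zeta_{0})$, then
\[
|\Lambda|=\frac{|d_{0}|\sigma_{0}}{\sigma_{1}}
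=\frac{2|\zeta_{0}|}{1+|\zeta_{0}|^{2}},
\]
so $|\zeta_{0}|\leq1-c$. As $z_{j}=\psi_{j}(\zeta_{0}^{2})$ for $j\geq1$, Koebe's
distortion theorem gives $c^{2}/4\leq\sigma_{j}/\rho_{j}\leq4/c^{2}$ for all $j$. In
particular $H\geq|d_{1}\cdots d_{p-1}|=\sigma_{0}/\sigma_{1}\geq c^{4}/(16\rho_{0})$.

Put $R(n)=\min_{1\leq j\leq n}\rho_{j}$. Since $|d_{j}|\leq\sigma_{j+1}/\sigma_{j}$
for every $j$, we conclude that
\begin{equation}
\rho_{1}\geq\frac{c^{8}}{256H^{2}},\qquad
G\leq\frac{2}{\min_{j}\sigma_{j}}\leq\frac{8}{c^{2}R(p)}. \label{radii}
\end{equation}

\item[ii)] \emph{For $2\leq i\leq p$ there is an index $1\leq i'<i$ with
$|w_{i}-w_{i'}|\leq8\rho_{i}/\rho_{1}$.}

Let $\delta$ be the distance from $w_{i}$ to $\{w_{1},\dots,w_{i-1}\}$, the set of
critical values of $f_{b}^{i-1}$. The inverse branch of $f_{b}^{i-1}$ that takes
$w_{i}$ to $w_{1}$ is univalent on the disc $\mathbb{D}(w_{i},\delta)$. Its derivative
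at $w_{i}$ has modulus $\rho_{1}/\rho_{i}$, and its image omits the critical point
$0$. Koebe's one-quarter theorem gives
$\delta\rho_{1}/(4\rho_{i})\leq|w_{1}|\leq2$.

\item[iii)] \emph{Let $1\leq n<j\leq\min(2n,p)$, $r=R(n)/4$ and
$V=\mathbb{D}(w_{j},r)$. If $1\leq i<j$ and $w_{i}\in V$, then $i>n$ and
$\rho_{i}\leq8\rho_{j}$.}

For $1\leq k\leq n$ the disc $\mathbb{D}(w_{k},r)$ lies in $U_{k}$, so it omits
$w_{j}$. Thus $V$ contains none of $w_{1},\dots,w_{n}$, and $i>n$. Since $j-i\leq n$,
the inverse branch of $f_{b}^{j-i}$ that takes $w_{j}$ to $w_{i}$ is univalent on
$V$. If $\rho_{i}>8\rho_{j}$, its image contains a disc $\mathbb{D}(w_{i},r')$ with
$r'>2r$. The map $f_{b}^{j-i}$ sends this disc into
$V\subset\mathbb{D}(w_{i},2r)$, so it has an attracting fixed point. This contradicts
(F1), because $j-i<p$.

\item[iv)] \emph{Bound on $G$.} With $n$, $j$ and $V$ as in iii), start at $w_{j}$ and
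apply ii) repeatedly until a point outside $V$ is reached. By iii) this takes at
most $n$ steps, each of length at most $64\rho_{j}/\rho_{1}$. Hence
$r\leq64n\rho_{j}/\rho_{1}$, and therefore
\[
R(\min(2n,p))\geq\frac{\rho_{1}}{256p}\,R(n).
\]
It follows that $R(p)\geq\rho_{1}\bigl(\rho_{1}/(256p)\bigr)^{\lceil\log_{2}p\rceil}$.
By (\ref{radii}), $G\leq(2pH/c)^{C\log p}$.

\item[v)] \emph{Length of the window.} Let a dot denote $d/db$. From
$\dot{z}_{i+1}=d_{i}\dot{z}_{i}+1$ and $|1-\Lambda|\geq c$ we get
$|\dot{z}_{i}|\leq pG/c$. Hence $|\dot{\Lambda}|\leq2p^{2}G^{2}/c$. By (F2), $b$ is a
univalent function of the multiplier on $\mathbb{D}(\Lambda,c)$. The one-quarter
theorem then shows that the window has length at least $c^{2}/(8p^{2}G^{2})$. The
windows are disjoint and lie in $[-2,1/4]$, so the lemma follows. \hfill$\square$
\end{enumerate}

Combining this count with (\ref{nec}) gives our last result. By the wave at a
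parameter of a window we mean the wave given by its attracting cycle; the waves
given by all other cycles are unstable by (\ref{nec0}).

\paragraph*{Theorem 4.}
There are absolute constants $C,\kappa,p_{0}>0$ such that the following holds for
$0<c<1$ and $p\geq2$.
\begin{enumerate}
\item[a)] At most $(2p/c)^{C\log p}$ centres of period $p$ give a weakly stable
wave.
\item[b)] If $p\geq p_{0}$ and $c\geq e^{-\kappa p/\log p}$, then in all but a
fraction $e^{-\kappa p/\log p}$ of the windows of period $p$, the wave is unstable
at every parameter of the window.
\item[c)] If $c\leq4^{-p}$, every centre of period $p$ gives a stable wave.
\end{enumerate}

\paragraph*{Proof.}
At a centre the sum in (\ref{nec}) has only one nonzero term. Weak stability then
gives $K\leq4p/c$, and a) follows from Lemma 2. Part c) follows from Theorem 2,
because $\Lambda=0$, $|s_{k}|\leq4^{k}$ and $\gamma\leq2c$.

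To prove b), let $1\leq\ell\leq p/2$ be an integer with $c\geq16^{-\ell}$, and put
$H=8p\,16^{\ell}$. Lemma 2 counts the windows that contain a weakly stable wave
with $K\leq H$. Consider now a weakly stable wave with $K>H$.
\begin{enumerate}
\item[i)] \emph{Two points of the cycle are very close to $0$.} Let $z_{i}$ and
$z_{i'}$ be the points of smallest and second smallest modulus. By (\ref{nec}) and
$K>8p/c$, the parameter is not a centre, so $z_{i}\neq0$. The $j$-th term of the sum
in (\ref{nec}) has modulus $K|z_{i}/z_{j}|$. If $|z_{i'}|\geq2p|z_{i}|$, then
$|s_{p-1}|\geq K/(2p)>4/c$, which is impossible. Hence
\[
|z_{i}|\leq|z_{i'}|<2p|z_{i}|=\frac{p|\Lambda|}{K}<\frac{16^{-\ell}}{8}.
\]

\item[ii)] \emph{The points $z_{i+j}$ and $z_{i'+j}$ have the same sign for
$1\leq j\leq\ell$.} Since $|f_{b}'|\leq4$ on $[-2,2]$, their distance is at most
$\delta=4^{-\ell-1}$. If their signs differed, we would have $|z_{i+j}|\leq\delta$,
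as well as $|z_{i}|\leq\delta$. Orbits that start in $[-2\delta,2\delta]$ stay in
$[-2,2]$, so $|(f_{b}^{j})'|\leq4\delta\cdot4^{j-1}\leq1/4$ on $[-2\delta,2\delta]$.
Then $f_{b}^{j}$ would be a contraction of this interval into itself. As $j<p$,
this contradicts (F1).

\item[iii)] \emph{Counting.} Label the cycle so that $z_{0}$ vanishes at the centre.
The other points do not vanish in the window. By (F3), the word formed by the signs
of $z_{0},\dots,z_{p-1}$ therefore determines the window.

For given $i\neq i'$, the $\ell$ equalities of ii) are independent. Indeed, a
dependence would require the positions $i+1,\dots,i+\ell$ to contain a whole residue
class modulo $\gcd(p,i'-i)\leq p/2$. This cannot happen, since they omit at least
$p/2$ consecutive positions. So at most $p^{2}2^{p-\ell}$ windows contain a weakly
stable wave with $K>H$.

Altogether, the number of windows that contain a weakly stable wave is at most
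\[
\bigl(16p^{2}\,256^{\ell}\bigr)^{C\log p}+p^{2}2^{p-\ell}.
\]
Take $\ell=\lfloor2\kappa p/\log p\rfloor$, with $\kappa$ so small that the first
term is at most $2^{p/2}$ for large $p$. For large $p$, the hypothesis on $c$
implies $c\geq16^{-\ell}$, and by (F3) the fraction of such windows is at most
$4p^{3}2^{-\ell}\leq e^{-\kappa p/\log p}$. \hfill$\square$
\end{enumerate}

Parts b) and c) locate the coupling at which most superstable waves of period $p$
lose stability, up to a factor of order $\log p$ in the exponent. The stability at
superstable parameters that was observed for low periods in \cite{SK,SK2} is thus
exceptional at high periods.

\section{Discussion and conclusions}

The first-order periodic solution of \cite{SS} has been replaced by an exact one,
with an explicit range of couplings, an error bound at every order and a polynomial
for its multipliers. These results hold for any $C^{2}$ map and any period. For the
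logistic map, the limit of large period has been studied at every coupling $0<c<1$,
with two consequences.

\begin{description}
\item[First.-] The limits $c\to0$ and $p\to\infty$ do not commute. Each superstable
orbit gives a stable wave when the coupling is weak enough. At a fixed coupling,
only $\exp(O(\log^{2}p))$ of the exponentially many orbits of period $p$ do so.
\item[Second.-] The lattice inherits the whole Feigenbaum cascade as a family of
exact solutions, but only a number of order $\log(1/c)$ of its members as linearly
stable ones.
\end{description}

The scope of these conclusions should be kept in mind. They concern waves in which
the $p$ phases are equally populated. They do not apply to synchronized states, nor
to the cascades of \cite{SS2}, where the period doubles while the number of sites
stays fixed. The constants and the exponents $1/5$ and $4$ in Theorem 3 have not been
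optimized. Finally, Theorem 4 allows exceptional windows of arbitrarily high period.
Whether the periods of all stable waves are bounded for each fixed $c$ remains open.

\begin{thebibliography}{99}

\bibitem{Kaneko} K. Kaneko, Clustering, coding, switching, hierarchical ordering, and
control in a network of chaotic elements, Physica D 41 (1990).

\bibitem{SS} M. D. Sotelo Herrera, J. San Mart\'{\i}n, Analytical periodic solutions
of weakly coupled map lattices using recurrence relations, arXiv:0903.3557.

\bibitem{SS2} M. D. Sotelo Herrera, J. San Mart\'{\i}n, An analytical study in coupled
map lattices of synchronized states and travelling waves, and of their
period-doubling cascades, arXiv:0802.1700.

\bibitem{SSP} M. D. Sotelo Herrera, J. San Mart\'{\i}n, M. A. Porter, Heterogeneous,
weakly coupled map lattices, arXiv:1408.0303.

\bibitem{SK} T. Shimada, K. Kikuchi, Periodicity manifestations in the turbulent
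regime of the globally coupled map lattice, Phys. Rev. E 62 (2000) 3489.

\bibitem{SK2} T. Shimada, K. Kikuchi, Periodic cluster attractors and their
stabilities in the turbulent globally coupled map lattice, arXiv:nlin/0012044.

\bibitem{ShK} T. Shibata, K. Kaneko, Tongue-like bifurcation structures of the
mean-field dynamics in a network of chaotic elements, Physica D 124 (1998) 177.

\bibitem{PC} A. Parravano, M. G. Cosenza, Cluster dynamics in systems with constant
mean field coupling, arXiv:chao-dyn/9808009.

\bibitem{Just} W. Just, Bifurcations in globally coupled map lattices, J. Stat. Phys.
79 (1995) 429.

\bibitem{CG} L. Carleson, T. W. Gamelin, \emph{Complex Dynamics}, Springer, 1993.

\bibitem{DH} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes
complexes}, Publ. Math. Orsay, 1984--85.

\bibitem{MT} J. Milnor, W. Thurston, On iterated maps of the interval, Lecture Notes
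in Math. 1342, Springer, 1988, 465--563.

\bibitem{MS} W. de Melo, S. van Strien, \emph{One-Dimensional Dynamics}, Springer,
1993.

\bibitem{CE} M. Campanino, H. Epstein, On the existence of Feigenbaum's fixed point,
Commun. Math. Phys. 79 (1981) 261--302.

\bibitem{Lanford} O. E. Lanford III, A shorter proof of the existence of the
Feigenbaum fixed point, Commun. Math. Phys. 96 (1984) 521--538.

\bibitem{LPS} G. Levin, F. Przytycki, W. Shen, The Lyapunov exponent of holomorphic
maps, Invent. Math. 205 (2016); arXiv:1304.6178.

\end{thebibliography}

\end{document}
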